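# Subspace Approximation with Extra Dimensions via Strong Duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $\ell_p$ subspace approximation problem asks for the $k$-dimensional subspace minimizing the $\ell_p$ norm of the distances to $n$ given points. It is PCA for $p=2$ and NP-hard for every $p>2$. We show that its duality gap disappears once the solution may use $\lceil p/2\rceil-1$ extra dimensions. For every input and every $k$, a randomized polynomial-time algorithm finds a subspace of dimension $k+\lceil p/2\rceil-1$ that fits at least as well as the best subspace of dimension $k$. With one dimension fewer, even an approximation scheme is NP-hard. More generally, we determine the optimal approximation ratio for every $p>2$ and every number of extra dimensions.

We give two further results. Every local minimum matches the $k$-dimensional optimum when $p-2$ extra dimensions are allowed, and this threshold is also sharp. For fair PCA with $n$ groups, $O(\epsilon^{-1}\log n)$ extra dimensions give a $(1+\epsilon)$-approximation.

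## 1 Introduction

Fitting a subspace to data is a basic task in computational geometry [VVYZ07, SV12], numerical linear algebra [CW15, WY25] and machine learning [STMSV18]. Given $a_1,\dots,a_n\in\mathbb R^d$, an integer $k$ and an exponent $p\ge2$, the goal is to find a $k$-dimensional subspace $V$ minimizing

$$\mathrm{cost}(V)=\Big(\sum_{i=1}^n \mathrm{dist}(a_i,V)^p\Big)^{1/p}.\tag{1}$$

The case $p=2$ is Principal Component Analysis (PCA). Larger $p$ gives more weight to poorly fitted points. When points are replaced by groups of points, the case $p=\infty$ is fair PCA.

One line of work keeps the dimension equal to $k$. Let $\gamma_p$ be the $L_p$ norm of a standard Gaussian. Deshpande, Tulsiani and Vishnoi [DTV11] obtained the ratio $\gamma_p\sqrt{2-1/(d-k)}$ in polynomial time. Guruswami, Raghavendra, Saket and Wu [GRSW16] showed that beating $\gamma_p$ is NP-hard. These bounds agree for hyperplanes, but differ by a factor of up to $\sqrt2$ for other $k$. The known approximation schemes take time exponential in $k$ [SV12, DV07].

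A second line of work avoids the hardness by returning a larger subspace. To our knowledge, the number of extra dimensions in all such results grows with $k$ or with $n$; see Table 1. This leaves a basic question: *how many extra dimensions does a polynomial-time algorithm need in order to match the optimum?*

We answer it using the idea behind the strong duality theorem of Balcan, Liang, Woodruff and Zhang [BLWZ17]. They write a rank-constrained problem so that, for each fixed multiplier, its Lagrangian is a PCA problem. PCA has no duality gap, so the original problem has none whenever a suitable multiplier exists. In their applications, random sampling supplies that multiplier. Our inputs are worst-case, and the multiplier need not exist. We show that a constant number of extra dimensions compensates for its absence.

### 1.1 Our Results

For an integer $s\ge0$, define

$$\gamma_{p,s}=\sup_{j=1,2,\dots}\sqrt{\frac{\|\chi^2_j\|_{L_{p/2}}}{j+s}},\tag{2}$$

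where $\chi^2_j$ is a chi-squared variable with $j$ degrees of freedom. We will see that $\gamma_{p,0}=\gamma_p$, and that $\gamma_{p,s}=1$ exactly when $s\ge p/2-1$. For example, $\gamma_{4,0}\approx1.32$ and $\gamma_{4,1}=1$. For $p=6$, the values at $s=0,1,2$ are about $1.57$, $1.11$ and $1$.

**Theorems 3.4 and 6.1 (Strong Duality. Informal).** *Some subspace of dimension $k+s$ has cost at most $\gamma_{p,s}$ times the dual lower bound for dimension $k$. This ratio is achieved in randomized polynomial time, up to a factor $1+\epsilon$. For $s=\lceil p/2\rceil-1$, the ratio $1$ is achieved exactly, with a dual certificate.*

Thus for $p=4$ a single extra dimension suffices, whatever $n$, $d$ and $k$ are. The case $s=0$ removes the factor $\sqrt2$ from [DTV11]. The whole trade-off is optimal.

**Theorem 6.2 (Hardness. Informal).** *For every $p>2$ and $s\ge0$, it is NP-hard to achieve a constant ratio below $\gamma_{p,s}$ with $s$ extra dimensions.*

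**Table 1.** Polynomial-time guarantees for (1) with fixed $p>2$, relative to the best subspace of dimension $k$.

| Work | Output dimension | Ratio |
|---|---|---|
| [DTV11] | $k$ | $\gamma_p\sqrt{2-1/(d-k)}$ |
| [DV07] | $\mathrm{poly}(k/\epsilon)$ | $1+\epsilon$ |
| Eigenvalue thresholding (folklore) | $k/\epsilon$ | $1+\epsilon$ |
| [TSSMV19] | $k+O(\sqrt n)$ | $1$ |
| This paper | $k+s$ | $\gamma_{p,s}+\epsilon$ |
| This paper | $k+\lceil p/2\rceil-1$ | $1$ |
| NP-hardness [GRSW16] | $k$ | $\gamma_p-\epsilon$ |
| NP-hardness, this paper | $k+s$ | $\gamma_{p,s}-\epsilon$ |

With about twice as many extra dimensions, the non-convex problem itself becomes benign.

**Theorem 4.1 (Local Minima. Informal).** *If $s\ge p-2$, every local minimum of (1) among subspaces of dimension $k+s$ is at least as good as the best subspace of dimension $k$. This fails for every $s<p-2$.*

For $p=\infty$ we obtain the following.

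**Theorem 5.1 (Fair PCA. Informal).** *With $n$ groups and $s$ extra dimensions, the largest group error can be approximated within $1+O(\log(2n)/(s+1))$ in polynomial time.*

We do not prove a matching lower bound for $p=\infty$, and we do not treat $p<2$.

### 1.2 Our Techniques

**Reduction to PCA.** In [BLWZ17], a Frobenius regularizer makes the Lagrangian quadratic. We get the same effect by dualizing the norm of the vector of *squared* distances. The multiplier is then a weighting of the points, the Lagrangian is weighted PCA, and the bi-dual is the relaxation used in [DTV11].

**Paying for a Failed Certificate.** The dual condition of [BLWZ17] asks the multiplier to separate the retained part of the spectrum from the discarded part. At a local minimum of (1), separation can fail. We show that the total violation is at most $(p-2)\mu$, where $\mu$ is the smallest retained eigenvalue. Each extra dimension contributes $\mu$ in the opposite direction.

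**Deleting One Direction at a Time.** To reach the threshold $p/2-1$, we round the bi-dual solution. Earlier roundings [VVYZ07, DTV11] split its eigenvectors into groups and round each group separately, paying for the fluctuation within every group. We instead pool the smallest eigenvalues, delete one random direction from the pool, and raise the others to a common level. A potential built from chi-squared moments shows that the entire process costs at most $p/2-1$ units of trace.

**Other Techniques.** The lower bound is a direct-sum reduction from the hyperplane case. A Gaussian averaging argument produces exactly the constant (2).

## 2 Preliminaries

Throughout, $q=p/2\ge1$. All projectors are orthogonal, and $I_E$ is the projector onto $E$. We write $|x|$ for the Euclidean norm, $\langle A,B\rangle=\mathrm{tr}(A^TB)$, and $\lambda_1\ge\lambda_2\ge\cdots$ for eigenvalues. For a random variable, $\|Z\|_{L_q}=(\mathbb E|Z|^q)^{1/q}$.

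The input consists of positive semidefinite $d\times d$ matrices $M_1,\dots,M_n$. Problem (1) is the case $M_i=a_ia_i^T$. A group of points, stored as the rows of $A_i$, corresponds to $M_i=A_i^TA_i$. For $Q\succeq0$, put

$$F(Q)=\Big(\sum_i\langle M_i,Q\rangle^q\Big)^{1/q},$$

so that $\mathrm{cost}(V)^2=F(I_{V^\perp})$. We assume $k+s<d$, since otherwise $V=\mathbb R^d$ has cost zero.

For real $\nu>0$, let $\chi^2_\nu$ be the gamma law with shape $\nu/2$ and scale $2$, and let $\chi_0^2=0$. Define

$$N(\nu)=\|\chi^2_\nu\|_{L_q}=2\Big(\frac{\Gamma(\nu/2+q)}{\Gamma(\nu/2)}\Big)^{1/q},\qquad N(0)=0 .$$

For integer $q$, this is the geometric mean of $\nu,\nu+2,\dots,\nu+2q-2$.

If $X\sim\chi^2_a$ and $Y\sim\chi^2_b$ are independent and $a+b>0$, then $B=Y/(X+Y)$ is independent of $X+Y\sim\chi^2_{a+b}$. Consequently,

$$\mathbb EB=\frac b{a+b},\qquad \|B\|_{L_q}=\frac{N(b)}{N(a+b)}.\tag{3}$$

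The next lemma is known [EGP00]. Appendix B contains a short proof.

**Lemma 2.1.** *The function $N$ is concave on $[0,\infty)$. The function $N(\nu)-\nu$ is nondecreasing and tends to $q-1$ as $\nu\to\infty$.*

Since $\gamma_{p,s}^2=\sup_jN(j)/(j+s)$, the lemma gives $\gamma_{p,s}\ge1$, with equality exactly when $s\ge q-1$. Concavity makes $N(j)/j$ nonincreasing, so $\gamma_{p,0}^2=N(1)=\gamma_p^2$.

Our algorithms use real arithmetic. Eigendecomposition, evaluation of $N$ and Gaussian sampling are treated as primitives.

## 3 Duality with Extra Dimensions: The Analytical Framework

The primal problem is

$$(\mathbf P)\qquad \mathsf{OPT}_k=\min\{F(\Pi):\ \Pi\text{ a projector of rank }d-k\}.$$

Let $\mathcal W=\{w\ge0:\|w\|_{q/(q-1)}\le1\}$ and $M(w)=\sum_iw_iM_i$. Then $F(Q)=\max_{w\in\mathcal W}\langle M(w),Q\rangle$. For fixed $w$, minimizing the Lagrangian $\langle M(w),\Pi\rangle$ is PCA, and the minimum is

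$$G_k(w)=\sum_{l>k}\lambda_l(M(w)).$$

By Ky Fan's theorem [OW92], this minimum is unchanged if $\Pi$ ranges over the convex set

$$\mathcal F_k=\{Q:\ 0\preceq Q\preceq I,\ \mathrm{tr}\,Q=d-k\}.$$

The minimax theorem therefore gives a common value for the dual and the bi-dual:

$$\mathsf{DUAL}_k=\max_{w\in\mathcal W}G_k(w)=\min_{Q\in\mathcal F_k}F(Q)\ \le\ \mathsf{OPT}_k .$$

### 3.1 Rounding the Bi-Dual

Let $C\succeq0$ have trace $\nu>0$, and let $X\sim\mathcal N(0,C)$. Define the law $\mathcal S(C)$ of a random unit vector $z$ by

$$\mathbb Ef(z)=\nu^{-1}\,\mathbb E\big[|X|^2f(X/|X|)\big].$$

This is the real version of the Scrooge ensemble [JRW94]. To sample it, work in an eigenbasis of $C$ and choose a coordinate with probability proportional to its eigenvalue. Replace that coordinate of a standard Gaussian vector $g$ by $\pm\sqrt{\chi^2_3}$, with a random sign, and normalize $C^{1/2}g$.

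**Lemma 3.1 (Deleting a Direction).** *Let $0\preceq C\preceq I$ have trace $\nu>0$, and let $z\sim\mathcal S(C)$. For every unit vector $a$,*

$$\big\|1-\langle a,z\rangle^2\big\|_{L_q}\le \frac{N(\nu-a^TCa)}{N(\nu)}.$$

*Proof Sketch.* The squared components of $X$ along $a$ and orthogonal to $a$ are positively dependent. Making them independent can only increase the moment. Convexity then lets us replace them by chi-squared variables, and (3) applies. See Appendix C. ∎

Iterating the lemma gives our main tool.

**Theorem 3.2 (Rounding).** *Let $j\ge1$ be an integer, and let $0\preceq Q\preceq I$ satisfy $\mathrm{tr}\,Q\ge N(j)$. One can sample in polynomial time a projector $\Pi$ of rank $j$, with range inside that of $Q$, such that*

$$\|\langle M,\Pi\rangle\|_{L_q}\le\langle M,Q\rangle\qquad\text{for every }M\succeq0 .$$

*Proof Sketch.* Let $\theta$ be the smallest nonzero eigenvalue of $Q$, with multiplicity $m$. We track the potential $\mathrm{tr}\,Q+\theta(N(m)-m)$. Each step deletes one direction and raises the small eigenvalues, without increasing any of the moments. The potential does not decrease before the last step, which forces the final rank to be at least $j$. See Appendix D. ∎

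### 3.2 Strong Duality

**Lemma 3.3.** *Given $Q\in\mathcal F_k$, one can sample in polynomial time a projector $\Pi$ of rank $d-k-s$ such that $\|\langle M,\Pi\rangle\|_{L_q}\le\gamma_{p,s}^2\langle M,Q\rangle$ for every $M\succeq0$.*

*Proof.* Put $j=d-k-s$ and $\rho=\max\{1,\max_{1\le i\le j}N(i)/(i+s)\}\le\gamma_{p,s}^2$. Let $P$ project onto the eigenvectors of $Q$ with eigenvalue at least $1/\rho$, and let $h$ be its rank. Then $P\preceq\rho QP$.

If $h\ge j$, take any rank-$j$ subprojector of $P$. Otherwise, $Q_0=\rho Q(I-P)$ satisfies $0\preceq Q_0\preceq I$ and

$$\mathrm{tr}\,Q_0\ge\rho(j+s-h)\ge N(j-h).$$

Round $Q_0$ to a projector $\Pi_0$ of rank $j-h$ by Theorem 3.2, and set $\Pi=P+\Pi_0$. Minkowski's inequality gives the bound. ∎

**Theorem 3.4 (Duality Gap).** *For every input, $\mathsf{OPT}_{k+s}\le\gamma_{p,s}^2\,\mathsf{DUAL}_k$. In particular,*

$$\mathsf{OPT}_{k+\lceil p/2\rceil-1}\le\mathsf{DUAL}_k\le\mathsf{OPT}_k .$$

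*The constant $\gamma_{p,s}^2$ cannot be decreased.*

*Proof.* Apply Lemma 3.3 to a minimizer $Q$ of the bi-dual. Summing over $i$ gives $\mathbb EF(\Pi)^q\le(\gamma_{p,s}^2F(Q))^q$, which proves the inequality.

For sharpness, fix $j$, put $k=d-j-s$, and draw $n$ independent uniform points from the unit sphere. The choice $Q=\frac{j+s}{d}I$ gives $n^{-1/q}\mathsf{DUAL}_k\le(j+s)/d$. By (3) and the uniform law of large numbers, $n^{-1/q}\mathsf{OPT}_{k+s}\to N(j)/N(d)$ as $n\to\infty$. Now let $d\to\infty$, use $N(d)/d\to1$, and take the supremum over $j$. ∎

## 4 Local Minima and Dual Certificates

Let $p>2$. The function $F(\Pi)^q=\sum_i\|M_i^{1/2}\Pi\|_F^p$ is twice continuously differentiable on the manifold of projectors of a given rank. We call $\Pi$ *second-order critical* if the gradient vanishes there and the Hessian is positive semidefinite. Every local minimum is second-order critical.

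**Theorem 4.1 (Local Minima).** *Let $p>2$ and $k\ge1$.*

*(a) Suppose $s\ge p-2$. Let $\Pi$ be second-order critical among projectors of rank $d-k-s$, with $F(\Pi)>0$. Then the weights $w_i=(\langle M_i,\Pi\rangle/F(\Pi))^{q-1}$ lie in $\mathcal W$ and satisfy*

$$F(\Pi)\le G_k(w)\le\mathsf{OPT}_k .$$

*(b) For every integer $0\le s<p-2$, some point set has a strict local minimum of dimension $1+s$ whose cost exceeds that of the best line.*

*Proof Sketch.* Rotate each discarded eigenvector of $M(w)$ towards the weakest retained one, and add up the second-order conditions. This bounds the violation of spectral separation, and the extra dimensions pay for it. Appendix E gives the details and the example for (b). ∎

## 5 Fair PCA

For $p=\infty$, the objective is the largest group error $\max_i\langle M_i,I_{V^\perp}\rangle$.

**Theorem 5.1 (Fair PCA).** *There is a randomized polynomial-time algorithm that, with probability at least $1/2$, returns a subspace of dimension $k+s$ whose largest group error is at most*

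$$1+\frac{3\ln(2n)}{s+1}$$

*times the optimum for dimension $k$.*

*Proof.* Minimize $b=\max_i\langle M_i,Q\rangle$ over $Q\in\mathcal F_k$. This semidefinite program relaxes the problem in dimension $k$.

Put $x=\ln(2n)/(s+1)$ and $q=\max\{s+1,\ln(2n)\}$. Lemma 2.1 gives

$$\gamma_{2q,s}^2\le\sup_j\frac{j+q-1}{j+s}\le\max\{1,x\}.$$

Apply Lemma 3.3 with this $q$. By Markov's inequality and a union bound, with probability at least $1/2$ every group error is at most $(2n)^{1/q}\max\{1,x\}\,b$.

The factor multiplying $b$ equals $e^x$ for $x\le1$ and $ex$ for $x>1$. In both cases it is at most $1+ex$. The gap between $e$ and $3$ absorbs the error of solving the program, as discussed in Section 6. ∎

Hence $O(\epsilon^{-1}\log n)$ extra dimensions give a $(1+\epsilon)$-approximation. For $s=0$, the theorem has the same order as the bound of [VVYZ07].

The theorem also applies to outer radii, where one fits an affine flat. Every affine flat of dimension $k$ lies in a linear subspace of dimension $k+1$, so one more dimension suffices.

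## 6 Computational Aspects

**Computational Efficiency.** If $G_k(\mathbf 1)=0$, the range of $\sum_iM_i$ has dimension at most $k$ and cost zero. Otherwise $\mathsf{DUAL}_k\ge G_k(\mathbf 1)/n$, which for rational inputs is at least $2^{-\mathrm{poly}(\text{input size})}$. The ellipsoid method therefore solves the dual and the bi-dual to relative accuracy $\epsilon$ in polynomial time. The same lower bound holds for the program in Section 5.

**Theorem 6.1 (Algorithms).** *Fix $p>2$.*

*(a) For every $s$ and $\epsilon\in(0,1)$, a randomized algorithm finds, with probability at least $2/3$, a subspace of dimension $k+s$ and cost at most $(1+\epsilon)\gamma_{p,s}\sqrt{\mathsf{OPT}_k}$. Its running time is polynomial in the input size and $1/\epsilon$.*

*(b) For $s=\lceil p/2\rceil-1$, an algorithm with polynomial expected running time finds a projector $\Pi$ of rank $d-k-s$ and a vector $w\in\mathcal W$ with $F(\Pi)\le G_k(w)\le\mathsf{OPT}_k$.*

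*Proof.* Compute $Q\in\mathcal F_k$ with $F(Q)\le(1+\epsilon)\mathsf{DUAL}_k$. Suppose a rounding satisfies $\mathbb EF(\Pi)\le\rho F(Q)$. Then each trial has $F(\Pi)\le(1+\epsilon)\rho F(Q)$ with probability at least $\epsilon/(1+\epsilon)$.

For (a), use Lemma 3.3, so that $\rho=\gamma_{p,s}^2$, and keep the best of $O(1/\epsilon)$ trials.

For (b), put $c=d-k$, $j=c-s$ and $\rho=N(j)/c$. Since $q\le s+1$,

$$N(j)^{s+1}\le\prod_{l=0}^s(j+2l)\le c^{s-1}(c^2-s^2).$$

The last step pairs the two extreme factors and applies the AM–GM inequality to the others. As $s\ge1$, it follows that $\rho\le1-1/(2d^2)$.

Take $\epsilon=1/(6d^2)$ and compute $w\in\mathcal W$ with $\mathsf{DUAL}_k\le(1+\epsilon)G_k(w)$. Apply Theorem 3.2 to $\rho Q$, which has trace $N(j)$. A successful trial gives

$$F(\Pi)\le(1+\epsilon)^3(1-3\epsilon)\,G_k(w)\le G_k(w).$$

This condition can be checked, so we repeat until it holds. ∎

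**Computational Lower Bounds.** We use the following theorem of [GRSW16]. For every fixed $p>2$ and $\gamma<\gamma_p$, it is NP-hard to approximate the value

$$\lambda(A)=\min_{|x|=1}\|Ax\|_p$$

of a given matrix $A$ within a factor $\gamma$.

**Theorem 6.2 (Computational Lower Bound).** *Fix $p>2$, $s\ge0$ and $\alpha<\gamma_{p,s}$. Given points and an integer $k$, it is NP-hard to find a subspace of dimension at most $k+s$ whose cost is at most $\alpha$ times the optimal cost in dimension $k$. Randomized polynomial-time algorithms are also excluded, unless $\mathsf{NP}\subseteq\mathsf{BPP}$.*

*Proof Sketch.* Place $j+s$ copies of a hyperplane instance in orthogonal coordinate blocks, where $j$ nearly attains the supremum in (2). Any answer to the larger instance then approximates $\lambda(A)$ within a factor below $\gamma_p$. See Appendix F. ∎

## Appendix A. Other Related Work

**Duality for Rank Constraints.** The absence of a duality gap in PCA is classical [OW92]. It was used for low-rank problems with convex constraints in [GRG16], and for matrix completion and robust PCA in [BLWZ17]. Those results give equality at the same rank, under conditions on the instance. Theorem 3.4 holds for every instance, at a slightly larger rank.

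**Subspace Approximation.** The closest work is [DTV11]. Our bi-dual is their relaxation, and our gap example extends their Gaussian example for $s=0$. Sampling and coreset methods [DV07, CW15, WY25] shrink the instance, but the remaining optimization takes time exponential in $k$.

**Fair PCA and Rank Reduction.** Samadi et al. [STMSV18] introduced extra dimensions for fair PCA. Tantipongpipat et al. [TSSMV19] reduced their number to $O(\sqrt n)$ through the rank of extreme points. Song et al. [SVWZ24] gave bicriteria algorithms that multiply the rank by a polylogarithmic factor. So, Ye and Zhang [SYZ08] obtained logarithmic rank for approximate semidefinite feasibility, without requiring the output to be a projector.

**Sources of the Proof Ideas.** Deleting one direction at a time is a matrix analogue of Tillé's elimination procedure in survey sampling [Til96]. The decoupling step in Appendix C is in the spirit of Šidák's inequality [Sid67]. Averaging second-order conditions over directions was used for MaxCut relaxations by Mei et al. [MMMO17].

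## Appendix B. Proof of Lemma 2.1

Put $y=\nu/2$ and $h(y)=\psi(y+q)-\psi(y)$, where $\psi$ is the digamma function. Since $\frac{d}{dy}\log N=h/q$, concavity is equivalent to

$$\Delta:=-qh'-h^2\ge0 .$$

Define $R(y)=\frac qy+\frac q{y+q}-h(y)-h(y+1)$. The identity $h(y)-h(y+1)=\frac1y-\frac1{y+q}$ gives

$$\Delta(y)-\Delta(y+1)=\frac{q\,R(y)}{y(y+q)},$$

$$R(y)-R(y+1)=q\Big(\frac1y-\frac1{y+q+1}\Big)\Big(\frac1{y+1}-\frac1{y+q}\Big)\ge0 .$$

Both $R$ and $\Delta$ tend to zero at infinity. Telescoping gives first $R\ge0$ and then $\Delta\ge0$. The function $N$ is continuous at zero, so it is concave on $[0,\infty)$.

Stirling's formula gives $\Gamma(y+q)/\Gamma(y)=y^q\big(1+\frac{q(q-1)}{2y}+O(y^{-2})\big)$. Hence $N(\nu)-\nu\to q-1$. A concave function with a finite limit at infinity is nondecreasing. ∎

## Appendix C. Proof of Lemma 3.1

Put $x=a^TCa$. If $x=0$, both sides equal one, so assume $x>0$. Let $X\sim\mathcal N(0,C)$, and set $U=\langle a,X\rangle^2$ and $W=|X|^2-U$. Define

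$$\Phi(u,v)=(u+v)\Big(\frac v{u+v}\Big)^q,\qquad\Phi(0,0)=0 .$$

The definition of $\mathcal S(C)$ gives

$$\mathbb E(1-\langle a,z\rangle^2)^q=\nu^{-1}\,\mathbb E\Phi(U,W).\tag{4}$$

**Step 1: Decoupling.** With $\beta=v/(u+v)$, we have $\partial_v\Phi=q\beta^{q-1}-(q-1)\beta^q$. This lies in $[0,1]$ and is nondecreasing in $\beta$. It is therefore nonincreasing in $u$.

Conditionally on $\langle a,X\rangle=\tau$, the component of $X$ orthogonal to $a$ equals $\tau b+X'$. Here $b$ is a fixed vector, and $X'$ is a centered Gaussian vector whose law does not depend on $\tau$. Anderson's theorem [And55] says that the centered Gaussian measure of $K+\tau b$ is nonincreasing in $|\tau|$ for every symmetric convex set $K$. Hence $\Pr(W>t\mid U)$ is nondecreasing in $U$.

A nondecreasing and a nonincreasing function of $U$ have nonpositive covariance. Since $\Phi(u,0)=0$,

$$\mathbb E\Phi(U,W)=\int_0^\infty\mathbb E\big[\mathbf 1_{W>t}\,\partial_v\Phi(U,t)\big]dt\le\int_0^\infty\Pr(W>t)\,\mathbb E\,\partial_v\Phi(U,t)\,dt=\mathbb E\Phi(U,W'),$$

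where $W'$ has the law of $W$ and is independent of $U$.

**Step 2: Comparison with Chi-Squared Variables.** Let $c_0=x$, and let $c_1,c_2,\dots$ be the eigenvalues of the compression of $C$ to $a^\perp$. All $c_l$ lie in $[0,1]$, and $\sum_{l\ge1}c_l=\nu-x$. We can write

$$U=c_0Z_0,\qquad W'=\sum_{l\ge1}c_lZ_l,$$

with independent $Z_l\sim\chi^2_1$.

By the facts leading to (3), there are independent variables $B_l$, also independent of the $Z_l$, with $\mathbb EB_l=c_l$ and $B_lZ_l\sim\chi^2_{c_l}$. The function $\Phi$ is the perspective of a convex function, so it is jointly convex. Jensen's inequality, conditionally on the $Z_l$, gives

$$\mathbb E\Phi(U,W')\le\mathbb E\Phi\Big(B_0Z_0,\sum_{l\ge1}B_lZ_l\Big)=\nu\Big(\frac{N(\nu-x)}{N(\nu)}\Big)^q .$$

The equality follows from (3), because the two arguments are independent with laws $\chi^2_x$ and $\chi^2_{\nu-x}$. Combining this with (4) proves the lemma. ∎

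## Appendix D. Proof of Theorem 3.2

We repeatedly use the following consequence of Lemma 2.1:

$$N(b)-N(a)\ge b-a\qquad(0\le a\le b).\tag{5}$$

If $Q$ is a projector, its rank is at least $N(j)\ge j$, and any rank-$j$ subprojector works. Otherwise, list its nonzero eigenvalues as

$$\theta=\theta_1=\dots=\theta_m<\theta_{m+1}\le\dots\le\theta_r ,$$

where $\theta<1$. Define the potential

$$\Psi(Q)=\theta N(m)+\sum_{u>m}\theta_u\ \ge\ \mathrm{tr}\,Q .$$

### D.1 One Step

For $t\in(\theta,1]$, let $r_t$ be the number of indices $u$ with $\theta_u<t$. Call $t$ *admissible* if

$$t\,N(r_t-1)\le\theta N(m)+\sum_{u=m+1}^{r_t}\theta_u .\tag{6}$$

Every $t$ slightly above $\theta$ is admissible, since $N(m-1)<N(m)$. As $r_t$ is left-continuous, there is a largest admissible $t$. It can be found by scanning the intervals between eigenvalues. Fix this $t$.

Let $E$ be the span of the first $r_t$ eigenvectors, and put

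$$Q_E=QI_E,\qquad \eta=1-\frac\theta t,\qquad C=\frac1\eta\Big(I_E-\frac{Q_E}t\Big).$$

On $E$, the eigenvalues of $C$ are $x_u=(t-\theta_u)/(t-\theta)\in(0,1]$. Let $\nu$ be their sum and $x_*$ their minimum. Draw $z\sim\mathcal S(C)$, which lies in $E$, and set

$$Q'=(Q-Q_E)+t\,(I_E-zz^T).$$

Then $0\preceq Q'\preceq I$. The matrix $Q'$ has rank $r-1$, and its range lies inside that of $Q$.

### D.2 Moments Do Not Increase

**Claim.** *For every $x\in[x_*,1]$, we have $N(\nu-x)\le(1-\eta x)N(\nu)$.*

*Proof.* If $r_t=m$, then $x_*=1$ and $\nu=m$, and the claim is (6) divided by $t$.

Otherwise, put $b=r_t-m\ge1$ and $y=\nu-m$. Since $\theta_u/t=1-\eta x_u$, inequality (6) reads

$$N(r_t-1)\le(1-\eta)N(m)+b-\eta y .\tag{7}$$

Let $H=N(\nu-x_*)$. We have $m\le\nu-x_*\le r_t-1$, so (5) gives

$$N(r_t-1)\ge H+x_*+b-1-y,\qquad N(m)\le H+x_*-y .$$

Substituting both bounds into (7) yields $\eta(H+x_*)\le1$.

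Let $\sigma=(N(\nu)-H)/x_*$. By (5), $\sigma\ge1$. Hence

$$\eta N(\nu)=\eta(H+\sigma x_*)\le\sigma\eta(H+x_*)\le\sigma .$$

For $x\in[x_*,1]$, concavity now gives $N(\nu)-N(\nu-x)\ge\sigma x\ge\eta xN(\nu)$. ∎

Fix $a\in\mathbb R^d$ and put $a_E=I_Ea$. If $a_E=0$, then $a^TQ'a=a^TQa$. Otherwise, $x=a_E^TCa_E/|a_E|^2$ lies in $[x_*,1]$. Minkowski's inequality, Lemma 3.1 and the claim give

$$\|a^TQ'a\|_{L_q}\le a^T(Q-Q_E)a+t|a_E|^2(1-\eta x)=a^TQa .$$

Every $M\succeq0$ is a sum of matrices $aa^T$. A second use of Minkowski's inequality gives

$$\mathbb E\langle M,Q'\rangle^q\le\langle M,Q\rangle^q .\tag{8}$$

### D.3 The Final Rank

Assume $\Psi(Q)\ge N(j)$, which holds initially. There are two cases.

*Case $t<1$.* Let $r^+$ be the number of indices with $\theta_u\le t$. Inequality (6) fails at every level above $t$. Letting the level decrease to $t$ gives

$$t\,N(r^+-1)\ge\theta N(m)+\sum_{u=m+1}^{r^+}\theta_u>0 .$$

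In particular, $r^+\ge2$. The smallest nonzero eigenvalue of $Q'$ is therefore $t$, with multiplicity $r^+-1$, and the larger eigenvalues are unchanged. So $Q'$ is not a projector, and the displayed inequality says that $\Psi(Q')\ge\Psi(Q)$. We repeat the step with $Q'$.

*Case $t=1$.* Now $Q'$ is a projector of rank $r-1$. By $\theta<1$ and (5),

$$N(j)\le\Psi(Q)<N(m)+r-m\le N(r).$$

Thus $r-1\ge j$, and we output any rank-$j$ subprojector of $Q'$.

The rank drops at each step, so the process stops after at most $d$ steps. Applying (8) conditionally at each step proves the theorem. ∎

## Appendix E. Proof of Theorem 4.1

**Part (a).** Put $j=d-k-s$, $\ell_i=\langle M_i,\Pi\rangle$ and $S=\sum_i\ell_i^{q-1}M_i$. Then

$$\langle S,\Pi\rangle=F(\Pi)^q,\qquad M(w)=S/F(\Pi)^{q-1},\qquad \|w\|_{q/(q-1)}=1 .$$

Take unit vectors $u$ in the range of $\Pi$ and $v$ in its kernel. Rotating $u$ to $u\cos\tau+v\sin\tau$ changes $\ell_i$ to

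$$\ell_i+2\tau\,u^TM_iv+\tau^2(v^TM_iv-u^TM_iu)+O(\tau^3).$$

Terms with $\ell_i=0$ contribute only $O(|\tau|^p)=o(\tau^2)$ to $F^q$.

The first-order condition is $u^TSv=0$. So the range and the kernel of $\Pi$ are invariant under $S$. The second-order condition is

$$u^TSu-v^TSv\le(p-2)\sum_{i:\,\ell_i>0}\ell_i^{q-2}(u^TM_iv)^2 .\tag{9}$$

Let $\mu\ge0$ be the smallest eigenvalue of $S$ on the kernel, and let $v$ be its eigenvector. Let $u_1,\dots,u_j$ be an orthonormal eigenbasis of $S$ on the range, with eigenvalues $\kappa_1,\dots,\kappa_j$. For each $i$,

$$\sum_l(u_l^TM_iv)^2=v^TM_i\Pi M_iv\le\ell_i\,v^TM_iv ,$$

because $\|M_i^{1/2}\Pi M_i^{1/2}\|\le\ell_i$. Summing (9) over the $u_l$ with $\kappa_l>\mu$ gives

$$\sum_l(\kappa_l-\mu)_+\le(p-2)\mu .$$

Every eigenvalue of $S$ below $\mu$ is one of the $\kappa_l$. The sum of the $j+s$ smallest eigenvalues of $S$ is therefore at least

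$$(j+s)\mu-\sum_l(\mu-\kappa_l)_+=s\mu+\sum_l\kappa_l-\sum_l(\kappa_l-\mu)_+\ge F(\Pi)^q+(s-p+2)\mu .$$

Since $s\ge p-2$, dividing by $F(\Pi)^{q-1}$ gives $G_k(w)\ge F(\Pi)$.

**Part (b).** Choose $\alpha$ with $1/(p-1)<\alpha^2<1/(s+1)$. Take all points $(1,\pm\alpha,\dots,\pm\alpha)$ in $\mathbb R^{s+2}$.

For the hyperplane with normal $(\sqrt{1-|v|^2},v)$, the average $p$-th power of the distances is

$$1+\frac p2\big((p-1)\alpha^2-1\big)|v|^2+O(|v|^3).$$

So $e_1^\perp$, which has dimension $s+1$, is a strict local minimum. Every point is at distance $1$ from it. Every point is at distance $\alpha\sqrt{s+1}<1$ from the line spanned by $e_1$. ∎

## Appendix F. Proof of Theorem 6.2

Choose a constant $j$ such that $\beta:=\sqrt{N(j)/(j+s)}>\alpha$, and put $c=j+s$. Given $A$ with $d_0$ columns, write $\lambda=\lambda(A)$. Use the rows of the block-diagonal matrix $\widetilde A=I_c\otimes A$ as the points. Set $d=cd_0$ and $k=d-c$.

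**Upper Bound on the Optimum.** Let $x$ attain $\lambda$. The subspace orthogonal to the $c$ vectors $e_b\otimes x$ has dimension $k$ and cost $c^{1/p}\lambda$.

**Lower Bound on Any Answer.** Let $\dim V\le k+s$. Then $V^\perp$ contains $j$ orthonormal vectors, which we take as the columns of a matrix $Z$.

For any $y=(y_1,\dots,y_c)\in\mathbb R^d$, convexity gives

$$\|\widetilde Ay\|_p^p\ge\lambda^p\sum_b|y_b|^p\ge\lambda^pc^{1-q}|y|^p .$$

Let $g\sim\mathcal N(0,I_j)$. For each row $a$ of $\widetilde A$,

$$\mathrm{dist}(a,V)^p\ge|Z^Ta|^p=\gamma_p^{-p}\,\mathbb E|\langle a,Zg\rangle|^p .$$

Summing over the rows and using $\mathbb E|Zg|^p=N(j)^q$, we obtain

$$\mathrm{cost}(V)^p\ge\gamma_p^{-p}\,\mathbb E\|\widetilde AZg\|_p^p\ge\gamma_p^{-p}\lambda^pc^{1-q}N(j)^q=c\,(\lambda\beta/\gamma_p)^p .$$

**Conclusion.** An algorithm with ratio $\alpha$ returns a subspace $V$ with

$$\frac\beta{\gamma_p}\,\lambda\le c^{-1/p}\,\mathrm{cost}(V)\le\alpha\lambda .$$

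This determines $\lambda$ within the constant factor $\alpha\gamma_p/\beta<\gamma_p$, which is NP-hard by [GRSW16]. ∎
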